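\documentclass[aps,prapplied,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[capitalise]{cleveref}
\usepackage{physics}

\begin{document}

\title{Loss-tolerant photocounter for a propagating microwave mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superconducting circuits can count the photons of a microwave wavepacket by storing it in a memory and asking binary questions through a qubit. In existing counters, however, one lost photon or one wrong answer can corrupt the count. We design a counter for the same circuit whose $k$-th question tolerates $2^{k-1}-1$ lost photons. For instantaneous questions and moderate loss, we prove that no adaptive sequence of binary questions with the same timing succeeds more often. With no additional readout and at most four qubit pulses per question, the readout time and the feedback latency drop out of the loss error at first order. With repeated questions, the error of the whole count is that of one parity measurement plus second-order terms, whatever the number of bits. For an ideal qubit it is $\pi n\kappa/(2\chi)$ to leading order, for $n$ photons, a loss rate $\kappa$ and a dispersive shift $\chi$. We prove that no dispersive measurement does better. Longer pulse sequences exactly compensate the Kerr effect that restricts the counting range. All results are analytical. With the published parameters of a 15-photon counter whose measured average error is $13.5\%$, they predict an average error below $6.1\%$.
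\end{abstract}

\maketitle

\section{INTRODUCTION}

Microwave quantum optics now has efficient detectors of propagating photons. Most of them report the presence of a photon~\cite{Chen2011,Inomata2016,Lescanne2020,Balembois2024,Kulkarni2026} or the parity of the photon number~\cite{Besse2018,Kono2018,Besse2020}. Dassonneville \emph{et al.}~\cite{Dassonneville2020} resolved the number itself by catching the wavepacket in a resonator and measuring it bit by bit~\cite{Haroche1992}. Their counter reaches 3 photons, for which it succeeds with probability $54\%$. They traced its errors to memory relaxation, qubit relaxation and a qubit-dependent Kerr effect.

Larger numbers have been reached for stationary modes~\cite{Wang2020,Essig2021}. Curtis \emph{et al.}~\cite{Curtis2021} count up to 15 photons with an average single-shot error of $13.5\%$, and related sequences have been used or proposed to prepare large Fock states~\cite{Deng2024,Zhang2026}. Yet these methods do not correct errors within a shot. The mitigation of Ref.~\cite{Curtis2021} only applies to histograms of many shots. References~\cite{Hann2018,Elder2020} do protect a single shot against photon loss and qubit errors, by repeating a measurement and voting, but only for states known beforehand to be several photons apart. A photocounter has to tell $n$ from $n-1$.

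Here, we show that this difficulty concerns the first bit only. Each answer doubles the spacing between the remaining candidates, and the next question can use this spacing to correct losses, as bosonic codes do~\cite{Michael2016,Hann2018}. We give the questions that achieve this, prove their optimality and construct their pulse sequences. They can be repeated without any first-order cost in photon loss, which also protects them against qubit errors. Finally, we derive the smallest error that a dispersive counter can have and show that it is attained to leading order. The work is theoretical. Its numerical values are analytical bounds evaluated with published device parameters.

\section{DEVICE AND OPERATION}

We consider the circuit of Ref.~\cite{Dassonneville2020} and leave its catch and reset steps unchanged. A pumped Josephson ring modulator transfers the incoming mode into a memory $\hat m$, which loses photons at a rate $\kappa$. The memory is then coupled to a qubit by
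\begin{equation}
\hat H/\hbar=-\left(\chi\,\hat m^\dag\hat m+K_e\,\hat m^{\dag2}\hat m^2\right)\ketbra{e}{e}-K\hat m^{\dag2}\hat m^2 .
\label{eq:H}
\end{equation}
A question is a sequence of qubit rotations separated by waiting times. It is followed by a dead time $t_d$ for readout, feedback and qubit reset. In Ref.~\cite{Dassonneville2020}, $\chi/2\pi=3.28$~MHz, $K_e/2\pi=75$~kHz and $1/\kappa=4~\mu$s, while readout and feedback take $252$~ns and $200$~ns.

The photon number $\nu(t)$ behaves as a classical variable that decreases at random, regardless of what is done to the qubit (\cref{sec:histories}). A counter is therefore characterized by its response to Fock states. We denote by $E_n$ the probability that its outcome is not $n$ when $n<2^N$ photons are stored at $t=0$. If the catch transmits each photon with probability $\eta$, an incoming state $\ket{n}$ is counted correctly with probability at least $\eta^n(1-E_n)$.

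We call the qubit \emph{ideal} if its rotations are instantaneous and if it suffers no decoherence, readout error or reset error. Its dead time is still arbitrary. Imperfect qubits are treated in \cref{sec:counting}. Unless stated otherwise, we set $K_e=0$ and take the memory at zero temperature.

\section{Loss-tolerant decomposition of the photon number}
\label{sec:decomposition}

Question $Q_k$ is meant to return the $k$-th least significant bit $u_k$ of the initial number $n$. We write $r_k=[u_k\cdots u_1]_2$ for the result of the first $k$ questions, with $r_0=0$, and $L=n-\nu$ for the number of photons lost so far.

The Ramsey question of Ref.~\cite{Dassonneville2020} fails with probability $\sin^2(\pi L/2^k)$. One loss during the first dead time thus randomizes $u_2$, so that
\begin{equation}
E_n\geq \tfrac12\, n\kappa t_d\, e^{-n\kappa T},
\label{eq:old}
\end{equation}
where $T$ is the duration of the count. The questions of Refs.~\cite{Wang2020,Curtis2021} return the bits of the current number $\nu$. For them, the same loss flips $u_2$ whenever $n$ is even.

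These errors can be avoided. Once $r_{k-1}$ is known, the candidates for $n$ are $2^{k-1}$ apart, and $\nu$ can only have moved downward. We therefore round $\nu$ \emph{up} to the nearest candidate and ask for the $k$-th bit of the result,
\begin{equation}
Q_k:\quad u_k=\left\lceil\frac{\nu-r_{k-1}}{2^{k-1}}\right\rceil \bmod 2 .
\label{eq:question}
\end{equation}
$Q_1$ is the parity. For $N=2$, $Q_2$ separates $\{0,1\}$ from $\{2,3\}$ after an odd answer, and $\{0,3\}$ from $\{1,2\}$ after an even one.

If the previous bits are correct, then $n=r_{k-1}+2^{k-1}q$ for an integer $q$ whose parity is the desired bit. The ceiling in \cref{eq:question} equals $q-\lfloor L/2^{k-1}\rfloor$. Hence $Q_k$ is correct for all $L<2^{k-1}$, and the successive questions tolerate $0,1,3,7,\dots$ lost photons.

Suppose for now that the questions are instantaneous and are asked at times $t_1<\dots<t_N$. Let $L_k$ be the number of photons lost before $t_k$, and $\eta_k$ the probability that a given photon survives until $t_k$. Both may include the catch. For an incoming number distribution $w_n$ on $0\leq n<2^N$, the count succeeds with probability
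\begin{equation}
P_\star=\sum_n w_n\Pr\left(L_k<2^{k-1}\ \text{for all}\ k\leq N\,\middle|\,n\right).
\label{eq:success}
\end{equation}
This is the exact optimum as long as
\begin{equation}
n\,w_n(1-\eta_N)\leq w_{n-1}\quad\text{for } 1\leq n<2^N .
\label{eq:prior}
\end{equation}
Precisely, no counter exceeds $P_\star$ by asking adaptive binary questions about $\nu$ at $t_1,\dots,t_{N-1}$, even if it may perform arbitrary measurements from $t_N$ on (\cref{sec:optimal}). The condition holds for the uniform distribution if $(2^N-1)(1-\eta_N)\leq1$, and for a coherent state truncated to the counting range if $\abs{\alpha}^2(1-\eta_N)\leq1$. The same questions are thus optimal for all these inputs.

Only the losses that precede $Q_1$ contribute at first order to \cref{eq:success}. If the parity were measured on the fly~\cite{Besse2020} ahead of the catch, a photon missed by the catch would also be corrected. For $\eta=0.96$ and $n=3$, the catch misses at least one photon with probability $11.5\%$, but at least two with probability below $0.5\%$.

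\section{Pulse sequences}
\label{sec:pulses}

All the questions can be asked with unconditional qubit rotations. We denote by $R(\varphi)$ a rotation by $\varphi$ around $y$. Question $Q_1$ is the usual Ramsey sequence of length $\pi/\chi$. For $k\geq2$, the pulses are referenced to the qubit frequency at $\nu=r_{k-1}-1/2$, so that the feedback only sets their phases. Question $Q_2$ reads, in chronological order,
\begin{equation}
R\!\left(\frac\pi2\right),\ \text{wait }\frac{\pi}{2\chi},\ R\!\left(-\frac\pi2\right),\ \text{wait }\frac{\pi}{\chi},\ R\!\left(\frac\pi4\right).
\label{eq:Q2}
\end{equation}
It contains one more wait and one more pulse than the second question of Ref.~\cite{Dassonneville2020}.

For $k\geq3$, we construct two versions (\cref{sec:synthesis}). The \emph{full} question realizes \cref{eq:question} exactly for every $\nu$, with $2^k$ pulses and in less than $2\pi/\chi$. The \emph{short} question uses four pulses, lasts $6\pi/(2^k\chi)$ and is exact for $L\leq1$.

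The Kerr rate $K_e$ adds a phase that is quadratic in $\nu$. Reference~\cite{Dassonneville2020} identifies it as the main obstacle to a larger range, since it is negligible there only for $n\ll3.7$. It also limits the constant-time sequences of Ref.~\cite{Zeytinoglu2024}. We show in \cref{sec:kerr} that for any $K_e\geq0$ and any $N$, an ideal qubit can ask every binary question about $\nu<2^N$ exactly in less than $6\pi/\chi$. The number of pulses grows with the range, but this bound on the duration does not.

\section{Single-shot photocounting}
\label{sec:counting}

We now include the finite duration of the questions, during which photons can also be lost. With an ideal qubit, short questions and the minimal number $N$ of readouts, we find (\cref{sec:budget})
\begin{equation}
E_n\leq\frac{\pi n\kappa}{\chi}+\frac{(n\kappa T)^2}{2}.
\label{eq:short}
\end{equation}
In contrast with \cref{eq:old}, the first-order term does not contain the dead time. It does not depend on $N$ either.

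A real qubit also gives wrong answers. Let $t_c$ bound the duration of a cycle, made of a question and its dead time. We assume that, whatever happened before, a cycle without photon loss returns the value of \cref{eq:question} with probability at least $1-\epsilon$. The parameter $\epsilon$ collects qubit relaxation and dephasing, finite pulse lengths, and readout and reset errors. Leakage that survives the reset is not covered. In the counters of Refs.~\cite{Dassonneville2020,Curtis2021}, such errors add up over the $N$ questions.

Since delays after $Q_1$ are now harmless at first order, the later questions can be repeated. We ask the full question $Q_k$ a total of $2k-1$ times and keep the majority, which takes $N^2$ readouts overall. Let $E_n^{\rm par}$ be the probability that $Q_1$ misses the parity of $n$. For $\epsilon+n\kappa t_c\leq0.1$ and every $N$, we obtain (\cref{sec:budget})
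\begin{equation}
E_n\leq E_n^{\rm par}+16\,(\epsilon+n\kappa t_c)^2 .
\label{eq:repeat}
\end{equation}
At first order, the whole count is thus as reliable as one parity measurement. The first-order qubit error of $Q_1$ can itself be removed with more hardware. Three qubits with independent errors, asking $Q_1$ simultaneously, give $E_n^{\rm par}\leq\pi n\kappa/\chi+3\epsilon^2$.

The remaining loss term cannot be avoided. Consider any counter that acts on the stored photons only through \cref{eq:H}. Its qubit may be driven, monitored continuously, coupled to other systems and subjected to feedback, for any length of time. This class includes the counting schemes of Refs.~\cite{Dassonneville2020,Wang2020,Curtis2021,Essig2021}. With $x=\pi n\kappa/\chi$, its errors obey (\cref{sec:limit})
\begin{equation}
\sqrt{E_n}+\sqrt{xE_{n-1}}\geq\sqrt{xe^{-x}/2}.
\label{eq:limit}
\end{equation}
Any counter whose errors vanish as $\kappa\to0$ therefore has $E_n\geq[1-o(1)]\,x/2$. Conversely, an ideal qubit has $E_n^{\rm par}\leq x/2+x^2/2$. By \cref{eq:repeat}, the repeated questions then reach
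\begin{equation}
E_n=\frac{\pi n\kappa}{2\chi}\,[1+o(1)]
\label{eq:sharp}
\end{equation}
as $\kappa\to0$. This is optimal for all $1\leq n<2^N$ at once, and for any fixed dead time.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $E_1$ & $E_2$ & $E_3$\\ \hline
Questions of Ref.~\cite{Dassonneville2020} & $\geq8.2\%$ & $\geq15.8\%$ & $\geq22.4\%$\\
With \cref{eq:Q2} & $\leq3.2\%$ & $\leq8.6\%$ & $\leq15.5\%$\\
$\pi n\kappa/(2\chi)$ & $1.9\%$ & $3.8\%$ & $5.7\%$
\end{tabular}
\end{ruledtabular}
\caption{Errors caused by memory relaxation, for two readouts of an ideal qubit and the values of $\kappa$, $\chi$ and $t_d$ of Ref.~\cite{Dassonneville2020}. The total errors reported there ($24\%$, $29\%$ and $46\%$) include other imperfections and should not be compared directly with the second row.}
\label{tab:errors}
\end{table}

We finally evaluate the bounds for two existing devices (\cref{sec:values}). For that of Ref.~\cite{Dassonneville2020}, the added pulse of \cref{eq:Q2} removes more than $60\%$ of the loss error for $n=1$ and more than $30\%$ for $n=3$ (\cref{tab:errors}). The gain is limited by double losses, which are frequent in a $4$-$\mu$s memory.

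For the device of Ref.~\cite{Curtis2021}, the repeated questions give $E_n<11\%$ for all $n\leq15$, and an average error below $6.1\%$. The measured average is $13.5\%$. With the same qubit errors, the four questions used there would fail $7.8\%$ of the time on average even in a lossless memory. Our prediction assumes that the new questions have the duration and error rates quoted for the original ones.

\section{Conclusion}

Rounding the photon number upward before reading each bit makes the bitwise photocounter tolerant to loss. The resulting questions are optimal under \cref{eq:prior}, and they run on the existing circuit. Once repeated, they confine the first-order errors of the counting step to one parity measurement and reach the limit of dispersive counting. The price of repetition is a longer count, which leaves fewer photons in the memory afterwards. The many-pulse sequences also require fast qubit control, and none of the sequences has been tested yet. The three-pulse question of \cref{eq:Q2} is a natural first experiment. Going below \cref{eq:sharp} would take a resource outside \cref{eq:H}, such as a drive on the memory or a multiplication of the photons before they are stored.

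\appendix

\section{Photon histories}
\label{sec:histories}

The Hamiltonian and all qubit operations commute with $\hat m^\dag\hat m$. The diagonal blocks $\rho_\nu=\ev{\rho}{\nu}$, which determine all outcome probabilities, therefore obey the closed equations
\begin{equation}
\dot\rho_\nu=\mathcal L_\nu(t)\rho_\nu+\kappa(\nu+1)\rho_{\nu+1}-\kappa\nu\rho_\nu .
\end{equation}
Here $\mathcal L_\nu$ generates the evolution of the qubit and of its controller at fixed $\nu$, and $K$ has dropped out. The Dyson expansion in the term $\kappa(\nu+1)\rho_{\nu+1}$ is an average over histories $\nu(t)$ in which each photon disappears independently at rate $\kappa$. In a given history, the qubit evolves under $\mathcal L_{\nu(t)}$.

A thermal occupation $n_{\rm th}$ multiplies the loss rate by $1+n_{\rm th}$ and adds upward jumps. The first of these occurs at a rate of at most $\kappa n_{\rm th}(n+1)$. Our upper bounds on $E_n$ then hold with the increased loss rate and an additional term $\kappa n_{\rm th}(n+1)T$.

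We will use the quantum speed limit~\cite{Mandelstam1945,Childs2000}, which was recently applied to the duration of parity measurements~\cite{Ryan2026}. Consider two histories that differ by one photon during a time $s\leq\pi/\chi$ and coincide otherwise. Describe all measurements, feedback and qubit noise unitarily on a larger space. The two final states then satisfy
\begin{equation}
\abs{\braket{\psi}{\psi'}}\geq\cos(\chi s/2).
\label{eq:overlap}
\end{equation}
Indeed, the overlap is constant while the histories coincide. While they differ, the Hamiltonians differ by a constant, which we drop, plus an operator $\hbar V$ with $\norm{V}=\chi/2$. The derivative of $\braket{\psi}{\psi'}$ is then $-i\mel{\psi}{V}{\psi'}$. Write $\ket{\psi'}\propto\cos\vartheta\ket{\psi}+\sin\vartheta\ket{\psi_\perp}$. The first component only changes the phase of the overlap, and the second changes its modulus at a rate of at most $(\chi/2)\sin\vartheta$. Hence $\dot\vartheta\leq\chi/2$.

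\section{Optimal questions}
\label{sec:optimal}

We prove that no strategy exceeds $P_\star$ under \cref{eq:prior}. Since \cref{eq:question} succeeds on every history counted in \cref{eq:success}, its success probability is then exactly $P_\star$. A noisy or randomized strategy is a mixture of deterministic ones, so we only consider the latter. We may also assume that all guesses lie in the counting range.

Let $\nu_j=\nu(t_j)$ and let $S\subseteq\{0,\dots,2^N-1\}$. We call a history $(n,\nu_1,\dots,\nu_k)$ \emph{$S$-admissible} if $n\in S$ and if, for each $j\leq k$, the interval $[\nu_j,n)$ contains fewer than $2^{j-1}$ elements of $S$. Let $\Phi_k(\nu,S)$ be the probability, with $n$ drawn from $w$, that the history is $S$-admissible and ends at $\nu_k=\nu$.

\subsection{Monotonicity}

We first show that
\begin{equation}
S'\subseteq S\ \Longrightarrow\ \Phi_k(\nu,S')\leq\Phi_k(\nu,S).
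\label{eq:monotone}
\end{equation}
The quantity $\Phi_k$ is a sum with one term for each initial number in the set. None of the following moves decreases it.

(i) Adding or removing an element smaller than $\nu$ has no effect.

(ii) Adding an element larger than all the others adds a nonnegative term and leaves the other terms unchanged.

(iii) An element $a>\nu$ may be replaced by $a-1$ if the latter is not in the set. The terms of smaller elements are unchanged. Those of larger elements $n$ cannot decrease, because $[\nu_j,n)$ contains $a-1$ only if it contains $a$. For the moved element, let $b_j\leq a-2$ be the $2^{j-1}$-th element of the set met when going down from $a-1$, with $b_j=-1$ if there is none. Both before and after the move, the event to be counted is
\begin{equation*}
\mathcal A=\{\nu_k=\nu\ \text{and}\ \nu_j>b_j\ \text{for all}\ j\leq k\}.
\end{equation*}
Suppose that $a$ photons realize $\mathcal A$. Since $\nu<a$, some photon is lost before $t_k$. Set aside one of those lost first. The other $a-1$ photons have counts $\min(\nu_j,a-1)$, and so they also realize $\mathcal A$. A union bound over the photon set aside gives, by independence,
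\begin{equation}
\Pr(\mathcal A|a)\leq a(1-\eta_k)\Pr(\mathcal A|a-1).
\end{equation}
With \cref{eq:prior} and $\eta_k\geq\eta_N$, we get $w_a\Pr(\mathcal A|a)\leq w_{a-1}\Pr(\mathcal A|a-1)$, as required.

By (i), we may assume that $S$ and $S'$ have no element below $\nu$. Using (iii), we lower the elements of $S'$, starting with the smallest, until they are the $\abs{S'}$ smallest elements of $S$. We then complete the set using (ii). This proves \cref{eq:monotone}.

\subsection{Induction on the questions}

Consider a guess $\tilde n$ that depends only on the first $k-1$ answers. Its set $S$ of possible values has at most $2^{k-1}$ elements. We claim that
\begin{equation}
\Pr(\tilde n=n,\ \nu_k=\nu)\leq\Phi_k(\nu,S).
\label{eq:induction}
\end{equation}
For $k=1$, $S$ has one element and both sides are equal.

Assume \cref{eq:induction} for $k$, and let $\tilde n$ depend on $k$ answers, with set of values $S$. At fixed $\nu_k=\nu'$, the $k$-th answer is a function of the previous ones. The guess then coincides with a function of $k-1$ answers, whose set of values is some $S_{\nu'}\subseteq S$. The Markov property, \cref{eq:induction} and \cref{eq:monotone} give
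\begin{multline}
\Pr(\tilde n=n,\ \nu_{k+1}=\nu)\\
\leq\sum_{\nu'}\Phi_k(\nu',S)\Pr(\nu_{k+1}=\nu|\nu_k=\nu').
\end{multline}
The right-hand side equals $\Phi_{k+1}(\nu,S)$. Indeed, the admissibility condition at $j=k+1$ is automatic, since $S$ has at most $2^k-1$ elements other than $n$. This proves the claim.

Finally, let us reveal $\nu_N$ to the counter. Later measurements then bring no further information on $n$. For each value of $\nu_N$, the best final guess is a function of $N-1$ answers. By \cref{eq:induction,eq:monotone}, it succeeds with total probability at most $\sum_\nu\Phi_N(\nu,\{0,\dots,2^N-1\})$. For this set, admissibility means $L_j<2^{j-1}$ for all $j$, so the sum is $P_\star$.

\section{Pulse synthesis}
\label{sec:synthesis}

A wait multiplies $\ket{e}$ by $z=e^{i\theta}$, where $\theta$ depends on $\nu$. We use a known result of pulse design and quantum signal processing~\cite{Pauly1991,Low2016,Motlagh2024}. Any trigonometric polynomial $F(\theta)$ of degree at most $d$ with $0\leq F\leq1$ is the excitation probability after $d+1$ rotations separated by $d$ equal waits.

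We recall its proof. By the Fej\'er--Riesz theorem, $1-F=\abs{A(z)}^2$ and $F=\abs{B(z)}^2$ for polynomials $A$ and $B$ of degree at most $d$. The state $A\ket{g}+B\ket{e}=\sum_jz^j\ket{V_j}$ has unit norm for all $\theta$, so $\braket{V_0}{V_d}=0$ if $d\geq1$. A rotation thus brings $\ket{V_0}$ along $\ket{g}$ and $\ket{V_d}$ along $\ket{e}$. Undoing one wait then lowers the degree by one, and the procedure can be iterated.

We also use the following observation. If $v(\theta)$ is a real trigonometric polynomial with $\abs{v}\leq2$, then
\begin{equation}
F=\frac{(v-1)^2(v+2)}{4}=1-\frac{(v+1)^2(2-v)}{4}
\label{eq:cubic}
\end{equation}
lies in $[0,1]$. It equals $0$ where $v=1$ and $1$ where $v=-1$.

\subsection{Full and short questions}

Let $M=2^k$. For waits of length $2\pi/(M\chi)$ and the reference frequency of \cref{sec:pulses}, the phase is $\theta_\nu=2\pi(\nu-r_{k-1}+1/2)/M$. The Fej\'er kernel
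\begin{equation}
G_M(\theta)=\frac{\sin^2(M\theta/2)}{M^2\sin^2(\theta/2)}
\end{equation}
has degree $M-1$. It equals $1$ at $\theta=0$ and vanishes at $2\pi j/M$ for $0<j<M$. Its $M$ translates by multiples of $2\pi/M$ sum to $1$. If $f(\nu)$ is the $M$-periodic function in \cref{eq:question}, then $F=\sum_{\nu=0}^{M-1}f(\nu)G_M(\theta-\theta_\nu)$ gives the full question.

For the short question, we take $v=\cos\theta/\cos(\pi/M)$ in \cref{eq:cubic}, so that $\abs{v}\leq\sqrt2$ and $F$ has degree 3. With $n=r_{k-1}+2^{k-1}q$, the phase is $\pi q+\pi(1-2L)/M$. Hence $v=(-1)^q$ for both $L=0$ and $L=1$.

We check \cref{eq:Q2} directly. Let $\phi_1$ and $\phi_2$ be the phases acquired during its two waits. Before the last pulse, the state is $\cos(\phi_1/2)\ket{g}+ie^{i\phi_2}\sin(\phi_1/2)\ket{e}$ up to a global phase. After it,
\begin{equation}
P_g-P_e=(\cos\phi_1+\sin\phi_1\sin\phi_2)/\sqrt2 .
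\label{eq:signal}
\end{equation}
For $L=0$ or $1$, we have $\phi_1=\pi q\pm\pi/4$ and $\phi_2=2\phi_1$, so that $P_g-P_e=(-1)^q$. These cases cover all values of $\nu$ modulo 4, so \cref{eq:Q2} is both short and full.

\subsection{Finite Kerr rate}
\label{sec:kerr}

The qubit frequency is lowered by $\chi y_\nu$, where $y_\nu=\nu+\nu(\nu-1)K_e/\chi$. We only use the property $y_{\nu+1}-y_\nu\geq1$. Choose an integer $M\geq y_{2^N-1}+1$ and waits of length $2\pi/(M\chi)$, so that $\theta_\nu=2\pi y_\nu/M$ in the frame of the bare qubit. The identity $\sum_{l\in\mathbb Z}[\pi(y+l)]^{-2}=\sin^{-2}(\pi y)$ gives
\begin{equation}
G_M\!\left(\frac{2\pi y}{M}\right)=\sum_{l\in\mathbb Z}h(y-lM),\quad h(y)=\frac{\sin^2\pi y}{(\pi y)^2}.
\end{equation}
The nodes $y_\nu+lM$ are at least one unit apart, which has two consequences.

First, the matrix $G_M(\theta_\mu-\theta_\nu)$ has a unit diagonal, and its off-diagonal row sums are at most $2\sum_{j\geq1}(\pi j)^{-2}=1/3$. It can be inverted by a Neumann series. For any binary function $f$, there are thus real coefficients $\abs{c_\nu}\leq3/2$ such that $v(\theta)=\sum_\nu c_\nu G_M(\theta-\theta_\nu)$ satisfies $v(\theta_\nu)=(-1)^{f(\nu)}$.

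Second, $\sum_\nu G_M(\theta-\theta_\nu)\leq4/3$ for all $\theta$. To see it, let $\delta$ be the distance from $M\theta/2\pi$ to the nearest node. If $\delta>1/2$, the sum is at most $\sum_{j\in\mathbb Z}[\pi(j+1/2)]^{-2}=1$. If $0<\delta\leq1/2$, it is at most
\begin{equation}
h+\sum_{j\neq0}\frac1{\pi^2(\delta+j)^2}=h+\frac{1-h}{h\pi^2\delta^2}\leq h+\frac1{3h}\leq\frac43 ,
\end{equation}
where $h=h(\delta)$. Here we used $1-h\leq\pi^2\delta^2/3$ and $1/3<4/\pi^2\leq h\leq1$. The case $\delta=0$ follows by continuity.

Therefore $\abs{v}\leq2$, and \cref{eq:cubic} gives an exact sequence for $f$. It contains at most $3(M-1)$ waits and lasts less than $6\pi/\chi$. With these sequences, \cref{eq:repeat} holds for an ideal qubit at any $K_e\geq0$, with $\epsilon=0$ and $E_n^{\rm par}\leq6\pi n\kappa/\chi$.

\section{Error budget}
\label{sec:budget}

\subsection{Short questions}

Two or more losses occur with probability at most $(n\kappa T)^2/2$. A history with no loss, or with a single loss during a dead time, gives the right count. A single loss during a question can only corrupt that question. Its probability density is at most $n\kappa$, so we integrate the failure probability over the time $s$ of the loss.

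\begin{itemize}
\item In $Q_1$, the phase is wrong by $\pi-\chi s$ and the failure probability is $\cos^2(\chi s/2)$. Its integral is $\pi/(2\chi)$. Adding the double losses during $Q_1$ also gives $E_n^{\rm par}\leq x/2+x^2/2$.

\item In $Q_2$, we can take $q=0$, since odd $q$ only changes the sign of \cref{eq:signal}. A loss at time $s$ into the first wait gives $\phi_1=\chi s-\pi/4$ and $\phi_2=-\pi/2$, hence a failure probability $(1-\cos\chi s)/2$. A loss at time $s$ into the second wait gives $\phi_1=\pi/4$ and $\phi_2=\chi s-\pi/2$, hence $(1+\cos\chi s)/4$. The two integrals sum to $(\pi-1)/(2\chi)$.

\item In $Q_k$ with $k\geq3$, of duration $T_k=6\pi/(2^k\chi)$, we compare with the constant histories $L=0$ and $L=1$, which are both answered correctly. By \cref{eq:overlap}, the failure probability is at most $[\chi\min(s,T_k-s)/2]^2$. Its integral is $\chi^2T_k^3/48$, and the sum over $k\geq3$ is $9\pi^3/(896\chi)<0.32/\chi$.
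\end{itemize}
The total is below $(\pi-0.18)/\chi$, which proves \cref{eq:short}.

\subsection{Repeated questions}

Let $\lambda=n\kappa t_c$ and $p=\epsilon+\lambda$. We call a cycle faulty if a photon is lost during it or if its answer differs from \cref{eq:question}. Given the past, this has probability at most $p$. Any $k$ given cycles are thus all faulty with probability at most $p^k$.

The repetitions of $Q_k$ are over at time $k^2t_c$. If the previous bits are right, their majority can only be wrong in two cases. Either $k$ of the $2k-1$ cycles are faulty, or $2^{k-1}$ photons have been lost by that time. A union bound gives
\begin{multline}
E_n\leq E_n^{\rm par}+\sum_{k=2}^N\binom{2k-1}{k}p^k\\
+\sum_{k=2}^N\binom{n}{2^{k-1}}\left(k^2\kappa t_c\right)^{2^{k-1}}.
\label{eq:union}
\end{multline}
The first sum is at most $[(1-4p)^{-1/2}-1]/2-p$. Its ratio to $p^2$ increases with $p$ and is below $4.6$ at $p=0.1$. In the second sum, each term is at most $(k^2\lambda)^l/l!$ with $l=2^{k-1}$. The ratio of this bound to $\lambda^2$ does not decrease with $\lambda$. At $\lambda=0.1$, it is at most $8$, $2.74$ and $0.11$ for $k=2$, $3$ and $4$. For $k\geq5$, we have $(k^2\lambda)^l/l!\leq(ek^2\lambda/l)^l\leq2^{-l}$, so the remaining ratios add up to less than $0.01$. The two sums are therefore below $5p^2+11\lambda^2\leq16p^2$, which proves \cref{eq:repeat}.

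\section{Limit of dispersive counting}
\label{sec:limit}

Let $0\leq s\leq\pi/\chi$, and let $\gamma$ be a photon history for $t>s$ that starts from $n-1$ photons, with law $P(d\gamma)$. We compare two complete histories. The first has $n-1$ photons until $s$, the second has $n$ photons until $s$, and both continue with $\gamma$. Let $a(s,\gamma)$ be the probability that the outcome is $n$ in the first, and $b(s,\gamma)$ the probability that it is not $n$ in the second. The Cauchy--Schwarz inequality bounds the overlap of the final states by $\sqrt{a(1-b)}+\sqrt{(1-a)b}$. With \cref{eq:overlap},
\begin{equation}
\cos(\chi s/2)\leq\sqrt a+\sqrt b .
\label{eq:pointwise}
\end{equation}

Consider the measure $d\mu=n\kappa e^{-n\kappa s}\,ds\,P(d\gamma)$. It is the law of the histories that start from $n$ photons, restricted to a first loss before $\pi/\chi$. Hence $\int b\,d\mu\leq E_n$.

Starting from $n-1$ photons, no loss occurs before $s$ with probability $e^{-(n-1)\kappa s}$. For each $s$, we thus have $e^{-(n-1)\kappa s}\int a\,P(d\gamma)\leq E_{n-1}$. Integrating over $s$ gives $\int a\,d\mu\leq xE_{n-1}$.

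Finally, $\int\cos^2(\chi s/2)\,d\mu\geq xe^{-x}/2$. The triangle inequality in $L^2(\mu)$, applied to \cref{eq:pointwise}, yields \cref{eq:limit}. For $K_e>0$, the same proof holds with $\chi$ replaced by the line spacing $\chi+2(n-1)K_e$.

\section{Values for existing devices}
\label{sec:values}

\subsection{Three-photon counter}

For Ref.~\cite{Dassonneville2020}, $\kappa/\chi=0.01213$ and we take $t_d=452$~ns. A photon survives until the end of $Q_1$ with probability $\zeta_1=0.96261$, and until the start of $Q_2$ with probability $\zeta_2=0.85975$. It survives until the end of $Q_2$ with probability $\zeta=0.84353$ for the original question and $\zeta=0.81198$ for \cref{eq:Q2}. The histories with at most one loss contribute $\zeta^n+n\zeta^{n-1}I$ to the success probability. Here $I=\int\kappa e^{-\kappa s}P_{\rm ok}(s)\,ds$, where $P_{\rm ok}(s)$ is the success probability after one loss at time $s$.

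With \cref{eq:Q2}, $P_{\rm ok}=1$ during the dead time, and the integrals of \cref{sec:budget} give
\begin{equation}
I\geq\frac\kappa\chi\left[\frac\pi2\zeta_1+\left(\pi+\frac12\right)\zeta\right]+\zeta_1-\zeta_2>0.157 .
\end{equation}
Counting all multiple losses as failures gives the second row of \cref{tab:errors}.

With the original question, $P_{\rm ok}$ equals $\sin^2(\chi s/2)/2$ during $Q_1$, $1/2$ during the dead time, and $\cos^2[\chi(T-s)/2]$ during $Q_2$, which ends at $T$. Hence
\begin{equation}
I\leq\frac\kappa\chi\left[\frac\pi4+\frac{\pi+2}{4}\zeta_2\right]+\frac{\zeta_1-\zeta_2}{2}<0.0744 .
\end{equation}
A history with exactly two losses, both before $Q_2$, always fails. For $n\leq3$, multiple losses thus add at most
\begin{equation*}
\binom n2\zeta^{n-2}\left[(1-\zeta)^2-(1-\zeta_2)^2\right]+\binom n3(1-\zeta)^3
\end{equation*}
to the success probability. This gives the first row.

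\subsection{Fifteen-photon counter}

Reference~\cite{Curtis2021} quotes $1/\kappa\approx1$~ms and a duration of $2.9~\mu$s per measurement, which we take as $t_c$. We neglect the fluctuations of its reset time. The quoted error rates are about $0.01$ for the answer $0$ and $0.03$ for the answer $1$, so we set $\epsilon=0.03$. We count any loss during the first cycle as a parity error.

For $n=15$, we have $E_n^{\rm par}\leq p=0.0735$. The first sum in \cref{eq:union} is below $0.0163+0.0040+0.0011$, and the second is below $0.0142+0.0007$. The total is less than $0.11$, and the bound is smaller for lower $n$.

On average over $0\leq n\leq15$, $E_n^{\rm par}$ is at most $0.02+7.5\,\kappa t_c=0.04175$. The two terms with $k=2$ average to less than $0.0086$ and $0.0048$. The other terms never exceed $0.0058$ in total. The average error is therefore below $0.061$. For comparison, four unrepeated questions with independent errors in a lossless memory have an average error $1-0.98^4=0.078$.

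\begin{thebibliography}{99}
\bibitem{Chen2011} Y.-F. Chen \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 217401 (2011).
\bibitem{Inomata2016} K. Inomata \emph{et al.}, Nat. Commun. \textbf{7}, 12303 (2016).
\bibitem{Lescanne2020} R. Lescanne \emph{et al.}, Phys. Rev. X \textbf{10}, 021038 (2020).
\bibitem{Balembois2024} L. Balembois \emph{et al.}, Phys. Rev. Applied \textbf{21}, 014043 (2024).
\bibitem{Kulkarni2026} V. Kulkarni, M. A. Aamir, S. Sundelin, and S. Gasparinetti, arXiv:2608.12972 (2026).
\bibitem{Besse2018} J.-C. Besse \emph{et al.}, Phys. Rev. X \textbf{8}, 021003 (2018).
\bibitem{Kono2018} S. Kono, K. Koshino, Y. Tabuchi, A. Noguchi, and Y. Nakamura, Nat. Phys. \textbf{14}, 546 (2018).
\bibitem{Besse2020} J.-C. Besse \emph{et al.}, Phys. Rev. X \textbf{10}, 011046 (2020).
\bibitem{Dassonneville2020} R. Dassonneville, R. Assouly, T. Peronnin, P. Rouchon, and B. Huard, Number-resolved photocounter for propagating microwave mode, Phys. Rev. Applied \textbf{14}, 044022 (2020).
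\bibitem{Haroche1992} S. Haroche, M. Brune, and J.-M. Raimond, J. Phys. II \textbf{2}, 659 (1992).
\bibitem{Wang2020} C. S. Wang \emph{et al.}, Phys. Rev. X \textbf{10}, 021060 (2020).
\bibitem{Essig2021} A. Essig \emph{et al.}, Phys. Rev. X \textbf{11}, 031045 (2021).
\bibitem{Curtis2021} J. C. Curtis, C. T. Hann, S. S. Elder, C. S. Wang, L. Frunzio, L. Jiang, and R. J. Schoelkopf, Single-shot number-resolved detection of microwave photons with error mitigation, Phys. Rev. A \textbf{103}, 023705 (2021).
\bibitem{Deng2024} X. Deng \emph{et al.}, Nat. Phys. \textbf{20}, 1874 (2024).
\bibitem{Zhang2026} C.-y. Zhang and J. Jing, arXiv:2606.01341 (2026).
\bibitem{Hann2018} C. T. Hann \emph{et al.}, Robust readout of bosonic qubits in the dispersive coupling regime, Phys. Rev. A \textbf{98}, 022305 (2018).
\bibitem{Elder2020} S. S. Elder \emph{et al.}, Phys. Rev. X \textbf{10}, 011001 (2020).
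\bibitem{Michael2016} M. H. Michael \emph{et al.}, Phys. Rev. X \textbf{6}, 031006 (2016).
\bibitem{Zeytinoglu2024} S. Zeytino\u{g}lu, Generalized parity measurements and efficient large multi-component cat state preparation with quantum signal processing, arXiv:2409.05186 (2024).
\bibitem{Mandelstam1945} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\bibitem{Childs2000} A. M. Childs, J. Preskill, and J. Renes, J. Mod. Opt. \textbf{47}, 155 (2000).
\bibitem{Ryan2026} J. M. Ryan \emph{et al.}, Robust single-shot parity measurement of a bosonic mode, arXiv:2612.08274 (2026).
\bibitem{Pauly1991} J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging \textbf{10}, 53 (1991).
\bibitem{Low2016} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{Motlagh2024} D. Motlagh and N. Wiebe, PRX Quantum \textbf{5}, 020368 (2024).
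\end{thebibliography}

\end{document}
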